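\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Optimal exponents for Schr\"odinger heat kernels]
{Heat kernel estimates with optimal exponents for Schr\"odinger operators
with decaying potentials}
\author{Claude}
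\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be the heat kernel of $-\frac12\Delta+V$ on $\R^d$, $d\ge1$, where $V$ is
comparable to $\pm(1+|x|)^{-\alpha}$, and let $q$ be the Gaussian kernel. We estimate
$p/q$ for all times and points, with no loss in the Gaussian exponent. For positive $V$
and $\alpha\in(0,2)$, the optimal exponents in the upper and lower bounds are classical
actions. The error is logarithmic in the action, and this logarithm cannot be removed.
For negative $V$ with a bound state and $\alpha>1$, the kernel $p$ is comparable to the
sum of $q$ and an explicit ground state term. For $\alpha\le1$ we obtain the optimal
exponents up to an error $O(\log(2+t))$.

\medskip
\noindent\textbf{Keywords:} heat kernel; Schr\"odinger operator; decaying potential;
Brownian bridge; classical action

\medskip
\noindent\textbf{MSC 2020:} 35K08; 35J10; 60J65.
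\end{abstract}

\section{Introduction}

Consider the Schr\"odinger operator $\mathcal L^V=-\frac12\Delta+V$ on $\R^d$ with a
bounded measurable potential $V$. Its semigroup has a continuous symmetric kernel
$p(t,x,y)$, see \cite{S1}. For $V=0$ this kernel is
$$q(t,x,y)=(2\pi t)^{-d/2}\exp\Big(-\frac{|x-y|^2}{2t}\Big).$$
Let $\ell(s)=x+\frac st(y-x)$, and let $b$ be the standard Brownian bridge from $0$ to $0$
on $[0,t]$. The Feynman--Kac formula reads
\begin{equation}\label{FK}
\frac{p(t,x,y)}{q(t,x,y)}=\Ee\exp\Big(-\int_0^tV(\ell(s)+b(s))\,ds\Big).
\end{equation}

We write $\br z=1+|z|$. The notation $f\lesssim g$ means $f\le Cg$, and $f\simeq g$ means
$f\lesssim g\lesssim f$. The positive constants $c,C$ may change from line to line and never
depend on $t,x,y$. \emph{By symmetry we always assume that $|x|\le|y|$}, and $D$ denotes the
distance from the origin to the segment $[x,y]$. We study two classes of potentials, with
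constants $0<K_1\le K_2$.
\begin{itemize}
\item {\bf Case 1}: $\alpha\in(0,2)$ and
\begin{equation}\label{pos}
K_1\br z^{-\alpha}\le V(z)\le K_2\br z^{-\alpha},\quad z\in\R^d.
\end{equation}
\item {\bf Case 2}: $\alpha>0$ and
\begin{equation}\label{neg}
-K_2\br z^{-\alpha}\le V(z)\le-K_1\br z^{-\alpha},\quad z\in\R^d.
\end{equation}
\end{itemize}
Global bounds for these classes go back to Zhang \cite{Z1,Z2}. The best two-sided bounds
we know of are those of Chen and Wang.

\begin{theorem}\label{CW}{\bf(\cite[Theorems 1.3 and 1.4]{CW})}
In each situation below, $p(t,x,y)$ lies between two functions of the form
$c_1t^{-d/2}\exp(-c_2|x-y|^2/t+\Theta)$, with different constants $c_i>0$ on the two sides.
\begin{itemize}
\item[(1)] In Case 1 with $d\ge2$,
$\Theta=-c_3\min\{t\br y^{-\alpha},t^{(2-\alpha)/(2+\alpha)}\}$.
\item[(2)] In Case 2, if $\alpha<2$ or $K_1$ is large,
$\Theta=\max\{c_3t\br x^{-\alpha},c_3t-c_4\br x^2/t\}$.
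\item[(3)] In Case 2, if $d\ge3$, $\alpha>2$ and $K_2$ is small, $\Theta=0$.
\end{itemize}
\end{theorem}

Since the constants differ, the two bounds can be exponentially far apart. In particular,
the loss in $c_2$ hides every effect of $V$ that is smaller than $|x-y|^2/t$. Some results
without this loss are known. Conditions for $p\simeq q$ are given in \cite{Z3,BDS}.
Baraniewicz and Kaleta \cite{BK} proved upper bounds with $q(at,x,y)$ for any $a>1$, but
their lower bound reduces to $e^{-Ct}q$ for decaying potentials. For compactly supported
potentials with a bound state, Koralov and Vainberg \cite{KV} found the asymptotics of
$p$ as the time and one space variable tend to infinity.

The purpose of this paper is to determine the exponents, under the same assumptions
\eqref{pos} and \eqref{neg}. Let $\cH=H_0^1([0,t];\R^d)$ with
$\|h\|^2=\int_0^t|\dot h|^2ds$. For a bounded Lipschitz function $w$, set
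$$\cE[w](t,x,y)=\min_{h\in\cH}\Big\{\frac12\|h\|^2+\int_0^tw(\ell+h)\,ds\Big\}.$$
This is the least value of the action $\int_0^t(\frac12|\dot\gamma|^2+w(\gamma))\,ds$ over
paths $\gamma=\ell+h$ from $x$ to $y$, minus $|x-y|^2/(2t)$.

In Case 1, put $\cE_K=\cE[K\br\cdot^{-\alpha}]$ and
\begin{equation}\label{Phi}
\begin{gathered}
R=\br y+t^{2/(2+\alpha)},\qquad \tau=t/R,\qquad
\rho=1+D+\tau^{2/\alpha}+\I_{\{d\ge2\}}(\tau^2|x|)^{1/(1+\alpha)},\\
\Phi=\tau\int_0^R\frac{dr}{(\rho+r)^\alpha}\simeq
\begin{cases}
\min\{t\br y^{-\alpha},t^{(2-\alpha)/(2+\alpha)}\},&0<\alpha<1,\\
\tau\log(1+R/\rho),&\alpha=1,\\
\tau\rho^{1-\alpha},&1<\alpha<2.
\end{cases}
\end{gathered}
\end{equation}

\begin{theorem}\label{T1}
Suppose that \eqref{pos} holds and $d\ge1$.
\begin{itemize}
\item[(1)] For all $t>0$ and $x,y\in\R^d$,
\begin{equation}\label{T1a}
(2+\cE_{K_2})^{-C}e^{-\cE_{K_2}}\le\frac{p(t,x,y)}{q(t,x,y)}
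\le(2+\cE_{K_1})^{C}e^{-\cE_{K_1}}.
\end{equation}
\item[(2)] For each $K>0$ we have $\cE_K\simeq\Phi$. Consequently, for all $t,x,y$,
\begin{equation}\label{T1b}
C^{-1}e^{-C\Phi}q(t,x,y)\le p(t,x,y)\le Ce^{-\Phi/C}q(t,x,y).
\end{equation}
\item[(3)] If $d>2+\alpha$ and $V=K\br\cdot^{-\alpha}$, then
$p/q\ge c(2+\cE_K)^ce^{-\cE_K}$ at $x=y=0$ for all $t>0$. Thus the estimate
$p\simeq qe^{-\cE_K}$ is false in general.
\end{itemize}
\end{theorem}

\begin{corollary}\label{Cor}
Suppose that \eqref{pos} holds and $|z|^\alpha V(z)\to K$ as $|z|\to\infty$. Then for every
$\varepsilon>0$ there is $C_\varepsilon>0$ such that, for all $t,x,y$,
$$C_\varepsilon^{-1}e^{-(1+\varepsilon)\cE_K}\le p(t,x,y)/q(t,x,y)
\le C_\varepsilon e^{-(1-\varepsilon)\cE_K}.$$
\end{corollary}

In Case 2, let $-\lambda\le0$ be the bottom of the spectrum of $\mathcal L^V$. It is classical
that $\lambda>0$ whenever $\alpha<2$ or $d\le2$. Let $k=\sqrt{2\lambda}$, let $\cN$ be the
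standard normal distribution function, and put
\begin{gather*}
P(t,x,y)=\frac{e^{\lambda t-k(|x|+|y|)}}{(\br x\br y)^{(d-1)/2}}\,
\cN\Big(\frac{kt-|x|-|y|}{\sqrt t}\Big),\\
J(r)=\min\Big\{1,\frac t{\br y}\Big\}\int_0^{\br y}\frac{ds}{(1+r+s)^\alpha},\qquad
\cG_K=-\cE\big[-\min\{\lambda,K|\cdot|^{-\alpha}\}\big].
\end{gather*}

\begin{theorem}\label{T2}
Suppose that \eqref{neg} holds and $d\ge1$. The following estimates hold for all $t>0$ and
$x,y\in\R^d$, with constants depending on $V$.
\begin{itemize}
\item[(1)] If $\lambda>0$, then
\begin{equation}\label{T2a}
c\big(qe^{cJ(D)}+Pe^{cJ(0)}\big)\le p\le C\big(qe^{CJ(D)}+Pe^{CJ(0)}\big).
\end{equation}
If moreover $\alpha>1$, then $J$ is bounded, and so
\begin{equation}\label{T2b}
p(t,x,y)\simeq q(t,x,y)+P(t,x,y).
\end{equation}
\item[(2)] If $\alpha\le1$, then
\begin{equation}\label{T2c}
(2+t)^{-C}e^{\cG_{K_1}}\le\frac{p(t,x,y)}{q(t,x,y)}\le(2+t)^Ce^{\cG_{K_2}}.
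\end{equation}
\item[(3)] If $d\ge3$, $\alpha>2$ and $-\frac12\Delta+(1+\varepsilon)V\ge0$ for some
$\varepsilon>0$, then $p\simeq q$.
\end{itemize}
\end{theorem}

We add some comments on these results.
\begin{itemize}
\item[(i)] The exponents in \eqref{T1a} are the best possible for the class \eqref{pos}.
Indeed, for $V=K\br\cdot^{-\alpha}$ the theorem gives
$|\log(p/q)+\cE_K|\le C\log(2+\cE_K)$ uniformly in $t,x,y$, and by part (3) the error has the
right order. Likewise, the two exponents in \eqref{T2c} coincide for $V=-K\br\cdot^{-\alpha}$.

\item[(ii)] Estimate \eqref{T1b} contains Theorem \ref{CW}(1) and extends it to $d=1$; see
Remark \ref{rem}. It also shows that the weight in Theorem \ref{CW}(1) remains correct with
the exact Gaussian kernel if and only if $\alpha<1$. For example, take $x=0$, $|y|=t/\tau_0$
with $\tau_0\ge1$ fixed, and let $t\to\infty$. If $\alpha=1$, then $\Phi\simeq\tau_0\log t$ while
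$t\br y^{-\alpha}$ stays bounded. If $\alpha>1$, then $\Phi\simeq\tau_0^{2/\alpha-1}$ while
$t\br y^{-\alpha}\to0$.

\item[(iii)] In \eqref{T2b} only multiplicative constants are lost. Both points are
arbitrary and $V$ need not have compact support. The crossover between the two terms is the
one found in \cite{KV} for compactly supported potentials. For $V=-K\br\cdot^{-\alpha}$ with
$d\ge3$ and $\alpha>2$, let $K_c$ be the largest $K$ with $\mathcal L^V\ge0$. Then $p\simeq q$
for $K<K_c$ and $p\simeq q+P$ for $K>K_c$. So the two thresholds in comment (iii) of
\cite[Section 1]{CW} coincide. Part (3) upgrades a theorem of Takeda \cite{T}, which we use,
to the exact Gaussian kernel.

\item[(iv)] The basic tools are classical. Upper bounds use the integrated maximum principle
with the action as a weight, as in Li and Yau \cite{LY}; see also \cite{Da}. Lower bounds use
the Cameron--Martin formula and Jensen's inequality, as in semiclassical large deviation theory
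\cite{S2}. Two further observations make the error logarithmic. First, the fluctuations of the
bridge matter only on a window of length $O(\log(2+\cE_K))$ in the variable $\log(s/(t-s))$.
Second, minimality of the classical path implies a Hardy inequality, which controls the error
in Jensen's inequality. In Case 2 we split $V$ into a compactly supported part and a small tail,
and reduce Duhamel's formula to convolutions of first passage densities.
\end{itemize}

\begin{remark}
We do not identify the polynomial prefactors in \eqref{T1a} and \eqref{T2c}. In Case 2 with
$\lambda=0$, we do not treat $\alpha=2$ or the critical coupling $K=K_c$.
\end{remark}

Section 2 proves Theorem \ref{T1} and Corollary \ref{Cor}, and Section 3 proves Theorem
\ref{T2}. The Appendix states the known results that we use.

\section{The case of positive potentials}

\subsection{Preliminaries}
In this section $\alpha\in(0,2)$ and $a=2/(2+\alpha)$. Call $v(z)=g(|z|)$ \emph{admissible} if
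$g\in C^2([0,\infty))$ and
$$g(r)\simeq(1+r)^{-\alpha},\qquad -g'(r)\simeq(1+r)^{-\alpha-1},\qquad
|g''(r)|\lesssim(1+r)^{-\alpha-2}.$$
Fix an admissible $v$, and write
$$f(h)=\int_0^tv(\ell+h)\,ds,\qquad F=-\log\Ee e^{-f(b)},\qquad \cE=\cE[v],\qquad M=2+\cE.$$
The main result of the section is the following.

\begin{proposition}\label{P}
For all $t>0$ and $x,y\in\R^d$ we have $|F-\cE|\le C\log M$.
\end{proposition}

Let $\sigma(s)=\sqrt{s(t-s)/t}$, and let $Z$ be a standard Gaussian vector in $\R^d$. Then $b(s)$
has the law of $\sigma(s)Z$, and $|h(s)|\le\sigma(s)\|h\|$ for $h\in\cH$. Since $g$ decreases and
$|g'|\lesssim g/(1+r)$,
\begin{equation}\label{lip}
\frac{v(z+\xi)}{v(z)}\ge1-\frac{C|\xi|}{\br z}\quad\text{for all }\xi,\qquad
\frac{v(z+\xi)}{v(z)}\le1+\frac{C|\xi|}{\br z}\quad\text{for }|\xi|\le\frac{\br z}2.
\end{equation}
Let $s_0\in[0,t/2]$ be the first time at which $|\ell(s_0)|=D$. Then
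\begin{equation}\label{line}
|\ell(s)|^2\ge D^2+|s-s_0|^2|x-y|^2/t^2,\qquad s_0|x-y|/t\le|x|.
\end{equation}

\begin{lemma}\label{size}
We have $\cE\simeq\Phi$ and $t\le M^C\br x\br y$.
\end{lemma}

\begin{proof}
Since $t\le R^{1+\alpha/2}$, we have $\tau^{2/\alpha}\le R$ and $\rho\le3R$. This gives the
equivalences in \eqref{Phi} and the bound $\Phi\gtrsim\tau\rho^{1-\alpha}+tR^{-\alpha}$.
Also $|\dot\ell|\le2/\tau$. Moreover,
\begin{equation}\label{alt}
\text{either}\quad\rho\ge cR\ \ (\text{and so }\Phi\simeq tR^{-\alpha}),
\quad\text{or}\quad|x-y|\ge R/4.
\end{equation}
Indeed, if $t^a\ge R/4$, then $\tau^{2/\alpha}\ge cR$. If $t^a<R/4$ and $|x-y|<R/4$, then
$1+D\ge R/2$.

{\bf Step 1: $\cE\lesssim\Phi$.} By \eqref{line} and \eqref{alt},
\begin{equation}\label{str}
\int_0^t(\rho+|\ell|)^{-\alpha}ds\lesssim\Phi.
\end{equation}
Let $\rho_1=\rho-1-D$. If $\rho_1\le1+D$, then $\br\ell\gtrsim\rho+|\ell|$ and we take $h=0$.
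So let $\rho_1>1+D$, in which case $\rho_1\simeq\rho$.

If $d\ge2$, put $X=|x|$ and $S=\{0,t\}$, and choose a unit vector $n\perp y-x$ with
$n\cdot x\ge0$. If $d=1$, put $X=0$ and $S=\{0,s_0,t\}$, and let $n=\pm1$ be the sign of
$\ell$, which is constant between the points of $S$. Set
$$T=\tau(X+\tau^{2/\alpha}),\qquad \psi(s)=\rho_1\min\{1,\dist(s,S)/T\}^a,\qquad h=\psi n.$$
Then $|\ell+h|^2\ge|\ell|^2+\psi^2$ and $\rho_1^{1+\alpha}\simeq\tau T$. As $2a>1$, we get
$\|h\|^2\lesssim\rho_1^2/T\simeq\tau\rho^{1-\alpha}\lesssim\Phi$.

If $X\le\tau^{2/\alpha}$, then $T\le2\tau\rho_1$. Since $a\alpha<1$, the set $\{\psi<\rho_1\}$
contributes at most $CT\rho_1^{-\alpha}\lesssim\Phi$ to $f(h)$, and \eqref{str} controls the rest.
If $X>\tau^{2/\alpha}$, then $\rho_1\le2|x|$ and $T\le2\tau|x|$. Hence
$|\ell|\ge|x|/2\ge\rho_1/4$ where $\dist(s,S)\le T/8$, and $\psi\ge\rho_1/8$ elsewhere.
So \eqref{str} gives $f(h)\lesssim\Phi$ again.

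{\bf Step 2: $\cE\gtrsim\Phi$.} Let $\gamma=\ell+h$ be a minimizer. We may assume
$\|h\|^2\le\Phi$. If $\alpha<1$ or $\rho\ge cR$, then $\Phi\simeq tR^{-\alpha}$ and
$|h|\le\sqrt{t\Phi}\lesssim R$, so $f(h)\gtrsim tR^{-\alpha}$.

Otherwise $\alpha\ge1$ and $|x-y|\ge R/4$. Put $N=\Phi/(\tau\rho^{1-\alpha})$, so that
$N\simeq1$ if $\alpha>1$ and $N=\log(1+R/\rho)$ if $\alpha=1$. If $d\ge2$, then
$s_0\le4\tau|x|$ and $|h(s_0)|^2\le4N\tau^2|x|\rho^{1-\alpha}\le4N\rho^2$. If $d=1$, then
$\min|\gamma|\le D$ by continuity. In both cases $|\gamma(s_*)|\lesssim N\rho$ for some $s_*$.
Choose the sign so that $s_*\pm t/2\in[0,t]$. Since $\tau\Phi\le N\rho$,
$$\br{\gamma(s_*\pm\tau r)}\le\br{\gamma(s_*)}+2r+\sqrt{\tau r\Phi}\lesssim N\rho+r,
\qquad 0\le r\le R/2.$$
Thus $f(h)\gtrsim\tau\int_0^{R/2}(N\rho+r)^{-\alpha}dr\gtrsim\Phi$. For $\alpha=1$ the last step
uses $R/(N\rho)\ge\sqrt{R/\rho}$.

{\bf Step 3: the bound on $t$.} If $t^a\ge\br y$, then
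$\Phi\gtrsim tR^{-\alpha}\gtrsim t^{(2-\alpha)/(2+\alpha)}$, so $t\le M^C$. Otherwise
$t/(\br x\br y)\le2\tau/\br x$, and we may assume $\tau\ge\br x$. Then
$\rho\simeq\tau^{2/\alpha}$, so $\Phi\gtrsim\tau^{2/\alpha-1}$ and $\tau\le M^C$.
\end{proof}

\begin{remark}\label{rem}
We have $tR^{-\alpha}\lesssim\Phi\lesssim tR^{-\alpha}+|x-y|^2/t$. This follows from \eqref{alt}
and $\Phi\le\int_0^Rr^{-\alpha/2}dr\lesssim R^2/t$. Since
$tR^{-\alpha}\simeq\min\{t\br y^{-\alpha},t^{(2-\alpha)/(2+\alpha)}\}$, estimate \eqref{T1b}
implies Theorem \ref{CW}(1).
\end{remark}

\begin{lemma}\label{window}
There is an interval $I=[s_1,s_2]\subset(0,t)$ with $\int_I\sigma^{-2}ds\le C\log M$ and
$\sigma\le M^{-2}\br\ell$ on $I^c=[0,t]\setminus I$. Moreover,
$\Gamma:=\int_{I^c}v(\ell)\,ds\le CM$, and
\begin{equation}\label{small}
|h(s)|\le\sqrt2M^{-3/2}\br{\ell(s)}\le\tfrac12\br{\ell(s)}
\qquad\text{if }s\in I^c\text{ and }\|h\|^2\le2M.
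\end{equation}
\end{lemma}

\begin{proof}
Let $u=\log\frac{s\br y}{(t-s)\br x}$, so that $du=\sigma^{-2}ds$. Then
$$\br\ell\ge\Big|\frac st\br y-\frac{t-s}t\br x\Big|
=2\sigma\sqrt{\frac{\br x\br y}t}\,\Big|\sinh\frac u2\Big|.$$
By Lemma \ref{size}, $I=\{|u|\le C\log M\}$ has the first two properties if $C$ is large. They
imply \eqref{small}. Applying \eqref{small} to a minimizer $h$ gives
$\Gamma\lesssim f(h)\le M$.
\end{proof}

\subsection{Proof of Proposition \ref{P}: upper bound for the heat kernel}

\begin{lemma}\label{DG}
Let $I=[s_1,s_2]\subset(0,t)$, and let $U\ge0$ be bounded and Lipschitz on $I\times\R^d$. Put
$\Lambda=\int_I\sigma^{-2}ds$ and
$\cA=\min_{h\in\cH}\{\frac12\|h\|^2+\int_IU(s,h(s))\,ds\}$. Then, with $C$ depending only on $d$,
$$\Ee\exp\Big(-\int_IU(s,b(s))\,ds\Big)\le Ce^{d\Lambda/4}(1+\cA)^{d/2}e^{-\cA}.$$
\end{lemma}

\begin{proof}
Let $B_i=B(0,2\sigma(s_i)\sqrt{1+\cA})$ for $i=1,2$. Since $\Ee e^{|Z|^2/4}<\infty$, we have
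$\Pp(b(s_i)\notin B_i)\le Ce^{-\cA}$. The part of the expectation where both $b(s_i)\in B_i$ equals
\begin{equation}\label{part}
(2\pi t)^{d/2}\int_{B_2}\psi(s_2,z)q(t-s_2,z,0)\,dz,
\end{equation}
where $\partial_s\psi=\frac12\Delta\psi-U\psi$ and $\psi(s_1,\cdot)=\I_{B_1}q(s_1,0,\cdot)$.

For $s\in I$, let $\phi(s,z)$ be the minimum of $\cA$ and
$$\inf\Big\{\frac12\int_0^s|\dot h|^2dr+\int_{s_1}^sU(r,h(r))\,dr:\ h(0)=0,\ h(s)=z\Big\}.$$
This function is Lipschitz, and it equals $\cA$ for large $|z|$. Extending paths linearly with
velocity $\xi$ gives $\partial_s\phi+\xi\cdot\nabla\phi\le\frac12|\xi|^2+U$ at every point of
differentiability; the truncation at $\cA$ is harmless because $U\ge0$. Hence
$\partial_s\phi+\frac12|\nabla\phi|^2\le U$ a.e., and
$$\frac d{ds}\int e^{2\phi}\psi^2dz
=2\int e^{2\phi}\psi^2\Big(\partial_s\phi+\frac12|\nabla\phi|^2-U\Big)dz
-\int|\nabla(e^\phi\psi)|^2dz\le0.$$
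Also $\phi(s_1,z)\le|z|^2/(2s_1)$ and $\phi(s_2,z)+|z|^2/(2(t-s_2))\ge\cA$. By the
Cauchy--Schwarz inequality, \eqref{part} is at most
$$C\Big(\frac t{s_1(t-s_2)}\Big)^{d/2}|B_1|^{1/2}|B_2|^{1/2}e^{-\cA}.$$
It remains to note that $t\sigma(s_1)\sigma(s_2)/(s_1(t-s_2))=e^{\Lambda/2}$.
\end{proof}

\begin{lemma}\label{up}
We have $F\ge\cE-C\log M$.
\end{lemma}

\begin{proof}
Take $I$ and $\Gamma$ from Lemma \ref{window}, let $f_I(h)=\int_Iv(\ell+h)\,ds$, and let
$\cA\le\cE$ be the minimum of $\frac12\|h\|^2+f_I(h)$. A minimizer for $\cA$ satisfies
\eqref{small}. So by \eqref{lip},
$$\cE\le\cA+\Gamma(1+CM^{-3/2})\le\cA+\Gamma+C.$$
Again by \eqref{lip}, $f(b)\ge f_I(b)+\Gamma-Y$, where
$Y=CM^{-2}\int_{I^c}v(\ell)|b|\sigma^{-1}ds$. Jensen's inequality for the probability measure
$v(\ell)\,ds/\Gamma$ on $I^c$ gives $\Ee e^{MY}\le\Ee e^{C\Gamma|Z|/M}\le C$. Now use H\"older's
inequality, $f_I\ge0$, Lemma \ref{DG} and $\cA\le M$:
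$$e^{-F}\le e^{-\Gamma}\big(\Ee e^{MY}\big)^{1/M}\big(\Ee e^{-f_I(b)}\big)^{1-1/M}
\le M^Ce^{-\Gamma-\cA}\le M^Ce^{-\cE}.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{P}: lower bound in the case that $d\ge2$ or $xy\ge0$}
In this case we can choose coordinates so that the last coordinates $x_d$ and $y_d$ are
nonnegative.

\begin{lemma}\label{hardy}
Every minimizer $\gamma=\ell+h$ satisfies
\begin{equation}\label{H1}
\int_0^t\br\gamma^{-\alpha-2}\xi^2ds\le C\int_0^t\dot\xi^2ds,\qquad\xi\in H_0^1([0,t];\R),
\end{equation}
and
\begin{equation}\label{H2}
\int_0^t\br\gamma^{-\alpha-2}\sigma^2ds\le C\log M.
\end{equation}
\end{lemma}

\begin{proof}
Replace the coordinate $\gamma_d$ by $(\gamma_d^2+\varepsilon^2\xi^2)^{1/2}$. The endpoints do not
change, and $|\dot\gamma|^2$ increases by at most $\varepsilon^2\dot\xi^2$. By minimality,
$$\int_0^t\Big(g(|\gamma|)-g\big(\sqrt{|\gamma|^2+\varepsilon^2\xi^2}\big)\Big)ds
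\le\frac{\varepsilon^2}2\int_0^t\dot\xi^2ds.$$
Since $-g'(r)/r\gtrsim(1+r)^{-\alpha-2}$, letting $\varepsilon\to0$ gives \eqref{H1}.

Now take $\xi=\sigma$ on $I$, extended linearly to vanish at $0$ and $t$. As
$|\dot\sigma|\le1/(2\sigma)$, we have $\int_0^t\dot\xi^2ds\le2+\frac14\int_I\sigma^{-2}ds\le C\log M$.
This bounds the part of \eqref{H2} over $I$. On $I^c$ we have $\sigma\le2M^{-2}\br\gamma$ by Lemma
\ref{window}, so the remaining part is at most $CM^{-4}f(h)\le C$.
\end{proof}

\begin{lemma}\label{low}
If $d\ge2$, or if $d=1$ and $xy\ge0$, then $F\le\cE+C\log M$.
\end{lemma}

\begin{proof}
Let $\gamma=\ell+h$ be a minimizer. By \eqref{CM} and Jensen's inequality,
\begin{equation}\label{jen}
F\le\frac12\|h\|^2+\Ee f(h+b)=\cE+\int_0^t\big(\Ee v(\gamma+\sigma Z)-v(\gamma)\big)ds.
\end{equation}
In view of \eqref{H2}, it suffices to prove that, for $z=\gamma(s)$ and $\sigma=\sigma(s)$,
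\begin{equation}\label{smooth}
\Ee v(z+\sigma Z)-v(z)\le C\sigma^2\br z^{-\alpha-2}.
\end{equation}
Taylor's formula for $g$, together with $g'\le0$ and $|z+\xi|+|z-\xi|\ge2|z|$, gives
$$v(z+\xi)+v(z-\xi)-2v(z)\le C|\xi|^2\br z^{-\alpha-2},\qquad|\xi|\le\br z/2.$$
So we only have to bound $E:=\Ee[v(z+\sigma Z);\,\sigma|Z|>\br z/2]$ by the right side of
\eqref{smooth}.

{\bf Case 1: $d\ge2$.} The event has probability at most $C\sigma^2\br z^{-2}$, and on it the
density of $\sigma Z$ is at most $C\sigma^2\br z^{-d-2}$. Split according to whether $z+\sigma Z$
lies in $B(0,\br z)$. Since $\alpha<d$,
$$E\lesssim\sigma^2\br z^{-\alpha-2}+\sigma^2\br z^{-d-2}\int_{B(0,\br z)}v
\lesssim\sigma^2\br z^{-\alpha-2}.$$

{\bf Case 2: $d=1$ and $x,y\ge0$.} Replacing $\gamma$ by the least concave majorant of $|\gamma|$
does not increase the action. So we may take $\gamma$ nonnegative and concave. Then
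$\br{\gamma(s')}\le\frac32\br{\gamma(s)}$ for $|s'-s|\le\sigma(s)^2/2$. Applying \eqref{H1} to a tent
function on this interval gives $\sigma^4\lesssim\br z^{\alpha+2}$, that is,
$\sigma/\br z\lesssim\br z^{-(2-\alpha)/4}$. With $m=4\alpha/(2-\alpha)$, Markov's inequality yields
$$E\lesssim(\sigma/\br z)^{2+m}\lesssim\sigma^2\br z^{-\alpha-2}.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{P}: lower bound in the case that $d=1$ and $xy<0$}

\begin{lemma}\label{cross}
If $d=1$ and $x<0<y$, then $F\le\cE+C\log M$.
\end{lemma}

\begin{proof}
Suppose first that $|x|\le1/M$, and let $f',F',\cE'$ correspond to the endpoints $0$ and $y$. By
\eqref{lip}, $f\le\theta f'$ and $f'\le\theta f$ with $\theta=1+C/M$. Hence $\cE'\le\theta\cE$, and
$F\le\theta F'$ by Jensen's inequality. The claim follows from Lemma \ref{low}.

Now let $|x|>1/M$. Then $\mu:=\sqrt{|x|y/t}\ge M^{-C}$ by Lemma \ref{size}. Use the variable
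$u=\log\frac{sy}{(t-s)|x|}$, in which $\zeta:=\ell(s)/\sigma(s)=2\mu\sinh(u/2)$. Apply Lemma
\ref{A1}(3) at the first zero of $\ell+b$. Apply Lemma \ref{low} in dimension three to the first
piece, and in dimension one to the second. The three-dimensional minimum of the action is at most
the one-dimensional one. With $H(u)=\cE(s,x,0)+\cE(t-s,0,y)$, we obtain
\begin{equation}\label{mix}
e^{-F}\ge\frac\mu{\sqrt{2\pi}}\int_\R e^{-u/2}e^{-\zeta(u)^2/2}(2+H(u))^{-C}e^{-H(u)}\,du.
\end{equation}

Let $u_*$ correspond to a zero of a minimizer $\gamma$. Splitting $\gamma$ there gives
$\cE=\frac12\zeta(u_*)^2+H(u_*)$. In particular $|\zeta(u_*)|\le\sqrt{2M}$, and so
$e^{|u_*|/2}\le1+|\zeta(u_*)|/\mu\le M^C$. Let $|u-u_*|\le\delta:=1/(M(1+\mu))$. From
$\zeta'=\mu\cosh(u/2)\le\mu+|\zeta|/2$ we get $|\zeta(u)-\zeta(u_*)|\le CM^{-1/2}$, hence
$\zeta(u)^2\le\zeta(u_*)^2+C$. Both $s$ and $t-s$ change by a factor of at most $e^\delta$, so a
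linear change of time gives $H(u)\le e^\delta H(u_*)\le H(u_*)+C$. Restricting \eqref{mix} to these
$u$, and using $\mu\delta\ge M^{-C}$, we find $e^{-F}\ge M^{-C}e^{-\cE}$.
\end{proof}

Lemmas \ref{up}, \ref{low} and \ref{cross} prove Proposition \ref{P}.

\subsection{Proofs of Theorem \ref{T1} and Corollary \ref{Cor}}

\begin{proof}[Proof of Theorem \ref{T1}]
The potentials $K_i\br\cdot^{-\alpha}$ are admissible, and \eqref{FK} is monotone in $V$. So (1)
follows from Proposition \ref{P}, and (2) from Lemma \ref{size}.

For (3), let $v=K\br\cdot^{-\alpha}$ and $d>2+\alpha$. Then
$\Delta v\le-\alpha K(d-2-\alpha)\br\cdot^{-\alpha-2}$, so
$$\Ee v(z+\sigma Z)-v(z)=\frac12\int_0^{\sigma^2}\Ee\Delta v(z+\sqrt rZ)\,dr
\le-c\sigma^2(\br z+\sigma)^{-\alpha-2}.$$
For $x=y=0$, we may take a minimizer that moves on a ray, with $r=|\gamma|$ concave. It solves
$\ddot r=g'(r)$ and has a turning point, so $\dot r^2\le2g(r)$. Hence
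$\br{\gamma(s)}+\sigma(s)\lesssim s^a$ for $s\ge1$. Since $a(\alpha+2)=2$, \eqref{jen} gives
$F\le\cE-c\int_1^{t/2}s^{-1}ds$ for $t\ge2$. Finally,
$\cE\simeq t^{(2-\alpha)/(2+\alpha)}$ for such $t$, and the range $t\le2$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Since $\sigma^2\ge1/2$ on $[1,t-1]$, \eqref{H2} shows that a minimizer spends time at most
$C_r\log M$ in $B(0,r)$. If $d=1$ and $xy<0$, we apply this on both sides of a zero of the
minimizer. Consequently, if $v_1,v_2$ are admissible and $v_1\le(1+\varepsilon)v_2$ near infinity, then
$$\cE[v_1]\le(1+\varepsilon)\cE[v_2]+C\log(2+\cE[v_2]).$$
Given $\varepsilon\in(0,1)$, for large $A$ we have
$$(1-\varepsilon)K(A+|z|)^{-\alpha}\le V(z)\le(1+\varepsilon)K\br z^{-\alpha}+A\br z^{-\alpha-1}.$$
Both bounds are admissible. Apply Proposition \ref{P} to them, and compare their actions with $\cE_K$
by the previous inequality. The logarithms are absorbed into $\varepsilon\cE_K+C_\varepsilon$, and
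$\varepsilon$ is arbitrary.
\end{proof}

\section{The case of negative potentials}

\subsection{Preliminaries}
In this section \eqref{neg} holds, and $\lambda>0$ except in Proposition \ref{sub}. Put
$$W=-V,\qquad\Sigma=|x|+|y|,\qquad\Psi=\int_0^{\br y}(1+r)^{-\alpha}dr,\qquad B_L=B(0,L).$$
For bounded $w\ge0$, let $p_w$ be the heat kernel of $-\frac12\Delta-w$. If $W=W_0+W_1$ with
$W_0,W_1\ge0$, two applications of Duhamel's formula give
\begin{equation}\label{duh}
p=\tilde p+\tilde p\star\tilde p+\tilde p\star p\star\tilde p,\qquad\tilde p=p_{W_1},
\end{equation}
where $(p_1\star p_2)(t,x,y)=\int_0^t\int p_1(s,x,z)W_0(z)p_2(t-s,z,y)\,dz\,ds$.

For any $A,N>0$ there is $C>0$ such that
\begin{equation}\label{star}
AJ(0)-D^2/t\le C(1+J(D))\qquad\text{if }t\le N\br y.
\end{equation}
Indeed, $J$ is bounded if $\alpha>1$. We have $J(0)\lesssim J(D)$ if $\alpha<1$, and also if
$\alpha=1$ and $D\le\br y^{2/3}$. In the remaining case, $D^2/t\ge\br y^{1/3}/N$ and
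$J(0)\le\log(1+\br y)$.

\begin{lemma}\label{drift}
Let $Y$ be a one-dimensional Brownian motion with drift $\nu>0$ and any starting point. If
$0\le\varphi\le\nu^2/2$ is integrable, then
$\Ee\exp\int_0^\infty\varphi(Y_s)\,ds\le\exp(2\nu^{-1}\int_\R\varphi)$.
\end{lemma}

\begin{proof}
Let $\eta(z)=2\int_{-\infty}^ze^{-\nu(z-r)}\varphi(r)\,dr$. Then $0\le\eta\le\nu$,
$\eta'=2\varphi-\nu\eta$ and $\int\eta=2\nu^{-1}\int\varphi$. The function
$u(z)=\exp\int_z^\infty\eta\ge1$ satisfies
$\frac12u''+\nu u'+\varphi u=\frac12\eta(\eta-\nu)u\le0$. Hence
$u(Y_s)\exp\int_0^s\varphi(Y_r)\,dr$ is a supermartingale.
\end{proof}

\begin{lemma}\label{fast}
Let $\delta=1/(32d)$ and $N>0$. If $t\le N|y|$ and
$0\le w\le\min\{K_2\br\cdot^{-\alpha},\delta|y|^2/t^2\}$, then $p_w\le Cqe^{CJ(D)}$, where $C$
depends on $N$.
\end{lemma}

\begin{proof}
We may assume $|y|\ge1$, since otherwise $t\le N$. Let $A=\int_0^tw(\ell+b)\,ds$ and
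$\Omega=\{\sup|b|\le D/2\}$. On $\Omega$ we have
$A\lesssim\int_0^t\br\ell^{-\alpha}ds\lesssim J(D)$. The last bound follows from $D\ge|y|/2$ if
$|x-y|\le|y|/2$, and from \eqref{line} otherwise. By Lemma \ref{A1}(2),
$\Pp(\Omega^c)\le2de^{-D^2/(2dt)}$. If $|x-y|\le|y|/2$, then $A\le4\delta D^2/t$, so
$\Ee[e^A;\Omega^c]\le2d$.

Now let $|x-y|>|y|/2$. Put $\nu=|x-y|/t$, $n=(y-x)/|x-y|$ and
$$\varphi(r)=\min\{K_2\br r^{-\alpha},\delta|y|^2/t^2\}\I_{\{|r|\le|y|\}}.$$
Then $w(z)\le K_2\br y^{-\alpha}+\varphi(z\cdot n)$ and $4\varphi\le\nu^2/2$. On $[0,t/2]$, the law of
$(\ell+b)\cdot n$ has density at most $\sqrt2$ with respect to that of a Brownian motion with drift
$\nu$. The same holds on $[t/2,t]$ after time reversal and reflection. By the Cauchy--Schwarz
inequality and Lemma \ref{drift},
$$\Ee e^{2A}\le\sqrt2\exp\Big(2K_2t\br y^{-\alpha}+\frac8\nu\int_\R\varphi\Big)\le\sqrt2e^{CJ(0)}.$$
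Therefore $\Ee[e^A;\Omega^c]\le C\exp(CJ(0)-D^2/(4dt))$, and \eqref{star} finishes the proof.
\end{proof}

Fix $\nu_0\ge2k$ with $\delta\nu_0^2\ge K_2$. Let $\pi_r$ be the first passage density and let
$Q(t,r)=\int_0^te^{\lambda(t-s)}\pi_r(s)\,ds$, as in Lemma \ref{A2}. By that lemma,
\begin{equation}\label{PQ}
P(t,x,y)\simeq(\br x\br y)^{-(d-1)/2}Q(t,\Sigma).
\end{equation}

\subsection{Upper bound}
Put $N=8/\sqrt\lambda$. Choose $L\ge1$ so large that
$W_1:=W\I_{B_L^c}\le\min\{\lambda/4,\delta/N^2\}$, and use \eqref{duh} with this $W_1$. Then
$\tilde p\le e^{\lambda t/4}q$, and Lemma \ref{fast} applies to $\tilde p$ whenever $t\le N|y|$.

\begin{proposition}\label{U1}
The upper bound in \eqref{T2a} holds.
\end{proposition}

\begin{proof}
The case $t\le3$ is trivial, and the case $|y|\ge\nu_0t$ is Lemma \ref{fast} with $w=W$. So let $t>3$
and $|y|<\nu_0t$; then $\Psi\simeq J(0)$. If $|y|<2L+4$, then $p\simeq e^{\lambda t}\simeq P$ by Lemma
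\ref{A3}. We therefore assume $|y|\ge2L+4$.

The first term in \eqref{duh} is at most $Cqe^{CJ(D)}$ if $t\le N|y|$. If $t>N|y|$, it is at most
$e^{\lambda t/4}\lesssim P$, because $P\ge\frac12\br y^{1-d}e^{\lambda t-2k|y|}$ and
$\frac34\lambda N>2k$.

For the other terms, let $\chi(s)=e^{\lambda s/2}$, and let $*$ denote convolution on $[0,\infty)$. Let
$\xi\in\{x,y\}$ with $|\xi|\ge2L+4$, and put $r=r_\xi=|\xi|-L-2$. We claim that
\begin{equation}\label{leg}
\tilde p(s,z,\xi)\le C\br\xi^{-(d-1)/2}e^{C\Psi}(\pi_r*\chi)(s),\qquad s>0,\ z\in B_L.
\end{equation}
If $s\le N|\xi|$, then $r/s\ge1/(2N)$, and Lemma \ref{fast} gives
$$\tilde p(s,z,\xi)\lesssim e^{C\Psi}s^{-d/2}e^{-(r+2)^2/(2s)}
\lesssim e^{C\Psi}r^{-(d-1)/2}\pi_{r+1}(s)\,(r/s)^{(d-3)/2}e^{-r/s}.$$
The product of the last two factors is bounded, and $\pi_{r+1}=\pi_r*\pi_1\lesssim\pi_r*\chi$. If
$s>N|\xi|$, then $\tilde p\lesssim e^{\lambda s/4}$, while
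$(\pi_r*\chi)(s)\ge\frac12e^{\lambda s/2-\sqrt\lambda r}$ by \eqref{half} with $\lambda/2$ in place of
$\lambda$. As $\lambda N/4=2\sqrt\lambda$, \eqref{leg} follows in this case too.

If $|x|<2L+4$, we use instead $\int_{B_L}\tilde p(s,x,z)\,dz\le\chi(s)$, and set $r_x=0$ and
$\pi_0=\delta_0$. By Lemma \ref{A3}, $\int_{B_L}p(s,z,z')\,dz'\lesssim e^{\lambda s}$ for $z\in B_L$ and
$s>0$. Both $\chi*\chi$ and $\chi*\chi*e^{\lambda\,\cdot}$ are at most $Ce^{\lambda s}$. Hence
$$\tilde p\star\tilde p+\tilde p\star p\star\tilde p
\lesssim(\br x\br y)^{-(d-1)/2}e^{C\Psi}Q(t,r_x+r_y).$$
Since $|r_x+r_y-\Sigma|\le C$, \eqref{stab} and \eqref{PQ} bound this by $CPe^{CJ(0)}$.
\end{proof}

\begin{proposition}\label{U2}
The upper bound in \eqref{T2c} holds.
\end{proposition}

\begin{proof}
Let $w=\min\{\lambda,K_2|\cdot|^{-\alpha}\}\ge W_1$, $\cG=\cG_{K_2}\in[0,\lambda t]$ and
$\bar p=qe^{\cG}$. For $t>3$, apply Lemma \ref{DG} with $I=[1,t-1]$ and
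$U(s,z)=\lambda-w(\ell(s)+z)$. Here $\Lambda=2\log(t-1)$ and
$\lambda t-\cG-2\lambda\le\cA\le\lambda t$. We obtain $\tilde p\le p_w\lesssim(2+t)^d\bar p$, which is
trivial for $t\le3$. For $z,z'\in B_L$, a path that waits at the origin shows that
$\cG(s,z,z')\ge\lambda s-C$. So Lemma \ref{A3} gives
$p(s,z,z')\lesssim(2+s)^{d/2}\bar p(s,z,z')$.

By \eqref{duh}, it now suffices to show that, for $0<s_1<s_2<t$,
\begin{equation}\label{three}
\iint\bar p(s_1,x,z)\bar p(s_2-s_1,z,z')\bar p(t-s_2,z',y)\,dz\,dz'\lesssim(2+t)^d\bar p(t,x,y),
\end{equation}
together with the analogue for two factors, which is proved in the same way. Let $h_0\in\cH$ be the
piecewise linear function for which $\ell+h_0$ passes through $z$ at time $s_1$ and through $z'$ at
time $s_2$. Concatenating optimal paths shows that the three values of $\cG$ on the left add up to at
most $\min\{\lambda t,\cG(t,x,y)+\frac12\|h_0\|^2\}$. When $(z,z')$ is distributed as the bridge at
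times $s_1,s_2$, the variable $\|h_0\|^2$ has the law of $|Z'|^2$, with $Z'$ standard Gaussian in
$\R^{2d}$. Thus \eqref{three} follows from
$\Ee\exp\min\{\lambda t,|Z'|^2/2\}\lesssim(2+t)^d$.
\end{proof}

\begin{proposition}\label{sub}
Under the assumptions of Theorem \ref{T2}(3), $p\lesssim q$.
\end{proposition}

\begin{proof}
Fix $2<\beta<\min\{\alpha,3\}$. By Anderson's inequality (Lemma \ref{A1}(4)),
$$\Ee\int_0^t\br{\ell+b}^{-\beta}ds\le\int_0^t\Ee\br{\sigma Z}^{-\beta}ds
\lesssim\int_0^t\min\{1,\sigma^{-\beta}\}\,ds\le C.$$
Let $W_1=W\I_{B_L^c}\le K_2L^{\beta-\alpha}\br\cdot^{-\beta}$. For large $L$ we get
$\Ee\int_0^tW_1(\ell+b)\,ds\le1/2$ for all $t,x,y$, so the perturbation series gives $\tilde p\le2q$.
The same bound gives $q\star q\lesssim q$. By Lemma \ref{A4}, $p\lesssim q$ when both space variables lie
in $B_L$. Now use \eqref{duh}.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{direct}
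If $w$ is bounded and $w\ge\frac12K_1\br\cdot^{-\alpha}$, then $p_w\ge cqe^{cJ(D)}$.
\end{lemma}

\begin{proof}
This is trivial for $\alpha>1$, so let $\alpha\le1$. We have
$\Ee\br{\ell+b}^{-\alpha}\ge(\br\ell+\sqrt{dt})^{-\alpha}$, and $|\ell(s_0+rt/\br y)|\le D+2r$ for
$0\le r\le\br y/2$. By Jensen's inequality,
$$\log\frac{p_w}q\gtrsim\frac t{\br y}\int_0^{\br y/2}\frac{dr}{(1+D+\sqrt t+r)^\alpha}
\ge\min\Big\{1,\frac t{\br y}\Big\}\int_0^{\br y/2}\frac{dr}{(1+D+\sqrt{\br y}+r)^\alpha}
\gtrsim J(D).\qedhere$$
\end{proof}

\begin{proposition}\label{L1}
The lower bound in \eqref{T2a} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{direct}, we only have to prove $p\gtrsim Pe^{cJ(0)}$.

{\bf Case 1: $t\le3$ or $|y|\ge\nu_0t$.} With $\zeta=(kt-\Sigma)/\sqrt t$,
$$P=(\br x\br y)^{-(d-1)/2}e^{-\Sigma^2/(2t)}e^{\zeta^2/2}\cN(\zeta).$$
If $t\le3$, then $e^{\zeta^2/2}\cN(\zeta)\le C$. If $|y|\ge\nu_0t$, then $\zeta\le-k\sqrt t$ and
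$e^{\zeta^2/2}\cN(\zeta)\lesssim t^{-1/2}$. So in both cases
$P\lesssim t^{-d/2}e^{-\Sigma^2/(2t)}$. The point $(|y|x+|x|y)/\Sigma$ of $[x,y]$ has squared norm at
most $\frac14(\Sigma^2-|x-y|^2)$, whence $P\lesssim qe^{-2D^2/t}$. For small $c$, the claim follows
from \eqref{star} and Lemma \ref{direct}.

{\bf Case 2: $t\ge2$, $|y|\le2\nu_0t$ and $|x|\ge2$.} Use \eqref{duh} with $W_0=\frac12W\I_{B_1}$, and
keep only the last term. For $\xi\in\{x,y\}$ and $r=|\xi|$, let $z$ range over the ball with centre
$3\xi/(4r)$ and radius $1/4$. Then $|\xi-z|^2\le r^2-r/2$, so
$$\tilde p(s,z,\xi)\ge q(s,z,\xi)\gtrsim r^{-(d-1)/2}\pi_r(s)\,(r/s)^{(d-3)/2}e^{r/(4s)}
\gtrsim r^{-(d-1)/2}\pi_r(s),\qquad s\le r/k.$$
If $\xi=y$ and $s\ge\varepsilon|y|$, Lemma \ref{direct} provides the extra factor
$e^{c_\varepsilon\Psi}$. Let $T_1,T_2$ be independent with densities $\pi_{|x|},\pi_{|y|}$, and let
$\Xi=e^{-\lambda(T_1+T_2)}\I_{\{T_1+T_2\le t-1\}}$. By Lemma \ref{A3},
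\begin{equation}\label{lowmix}
p\gtrsim(\br x\br y)^{-(d-1)/2}e^{c_\varepsilon\Psi}e^{\lambda t}\,
\Ee\big[\Xi;\ T_1\le|x|/k,\ \varepsilon|y|\le T_2\le|y|/k\big].
\end{equation}
By \eqref{half}, imposing $T_1\le|x|/k$ reduces $\Ee\Xi$ by a factor of at most $2$, and so does then
imposing $T_2\le|y|/k$. By Lemma \ref{A2} and $\Sigma\lesssim t$,
$$\Ee\Xi=e^{-\lambda(t-1)}Q(t-1,\Sigma)\ge ce^{-C|y|}.$$
On the other hand, $\Pp(T_2<\varepsilon|y|)\le e^{-|y|/(2\varepsilon)}$. For small fixed $\varepsilon$,
the expectation in \eqref{lowmix} is therefore at least $\Ee\Xi/8$. Now \eqref{stab} and \eqref{PQ} give
$p\gtrsim Pe^{c\Psi}\ge Pe^{cJ(0)}$.

{\bf Case 3: $t>3$, $|y|<\nu_0t$ and $|x|<2$.} If $|y|<3$, use Lemma \ref{A3}. Otherwise, use
$p(t,x,y)\ge\int_{\{2\le|z|\le3\}}q(1,x,z)p(t-1,z,y)\,dz$, Case 2 and \eqref{stab}.
\end{proof}

\begin{proposition}\label{L2}
The lower bound in \eqref{T2c} holds.
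\end{proposition}

\begin{proof}
Let $w=\min\{\lambda,K_1|\cdot|^{-\alpha}\}$, and let $\gamma=\ell+h$ attain
$\cG=\cG_{K_1}=\int_0^tw(\gamma)\,ds-\frac12\|h\|^2$. If $\gamma$ meets the closed ball
$\{w=\lambda\}$, let $s_1$ and $s_2$ be the first and last such times. By optimality, $\gamma$ is linear
on $[s_1,s_2]$. Otherwise, let $s_1=s_2$ be a minimum point of $|\gamma|$. Put
$m(s)=\dist(s,[s_1,s_2])$. We first show that
\begin{equation}\label{escape}
|\gamma(s)|\ge c\,m(s),\qquad s\in[0,t].
\end{equation}
Outside $[s_1,s_2]$ we have $\ddot\gamma=-\nabla w(\gamma)$. So the energy
$\mathsf e=\frac12|\dot\gamma|^2+w(\gamma)$ is constant on each side, and
$$(|\gamma|^2)''=2|\dot\gamma|^2+2\alpha w(\gamma)\ge2\alpha\mathsf e.$$
On each side $|\gamma|$ is smallest at the inner endpoint, hence
$|\gamma|\ge\sqrt{\alpha\mathsf e}\,m$. If $\gamma$ meets the ball, then $\mathsf e\ge\lambda$. If not,
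$\mathsf e$ is constant on $[0,t]$, and it remains to consider $\mathsf e\le\varepsilon$ for a small
fixed $\varepsilon$. Then $|\dot\gamma|\le\sqrt{2\varepsilon}$ and $\cG\le\varepsilon t$. Suppose that
$\min|\gamma|\le\sqrt\varepsilon\,t$. Then $\Sigma\le5\sqrt\varepsilon\,t$. The path that goes to the
origin at speed $k$, waits, and goes to $y$ at speed $k$ shows that
$\cG\ge\lambda t-k\Sigma>\varepsilon t$, a contradiction. So $|\gamma|>\sqrt\varepsilon\,t$, and
\eqref{escape} holds.

Let $\Omega=\{|b(s_1)|\le1,\ |b(s_2)|\le1\}$, so that $\Pp(\Omega)\gtrsim(2+t)^{-d}$. Apply
\eqref{CM} to \eqref{FK}, restrict to $\Omega$, and condition on $b$ outside $(s_1,s_2)$. The integral
$\int\dot h\cdot db$ is measurable with respect to this conditioning, since $h$ is linear on
$[s_1,s_2]$. By Lemma \ref{A3}, the interval $[s_1,s_2]$ contributes a factor of at least
$ce^{\lambda(s_2-s_1)}$. Given $\Omega$, the law of $b$ is symmetric. So Jensen's inequality gives
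$$\log\frac pq\ge-\frac12\|h\|^2+\lambda(s_2-s_1)
+\int_{[0,t]\setminus[s_1,s_2]}\Ee[W(\gamma+b)\mid\Omega]\,ds-C\log(2+t).$$
For $s\notin[s_1,s_2]$, symmetry and \eqref{escape} give
$$\Ee\big[|\gamma+b|^2\mid\Omega\big]\le|\gamma|^2+1+d\,m(s)\le(|\gamma|+C)^2.$$
Hence, by convexity,
$\Ee[W(\gamma+b)\mid\Omega]\ge K_1(C+|\gamma|)^{-\alpha}\ge w(\gamma)-C\br\gamma^{-1-\alpha}$.
By \eqref{escape}, the integral of the last term is bounded. Thus $\log(p/q)\ge\cG-C\log(2+t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (1) follows from Propositions \ref{U1} and \ref{L1}, and part (2) from Propositions \ref{U2} and
\ref{L2}. Part (3) follows from Proposition \ref{sub} and $p\ge q$.
\end{proof}

\section{Appendix}

We collect the known results used above. For the first two lemmas see \cite{BS,RY}, and see \cite{An}
for Anderson's inequality.

\begin{lemma}\label{A1}
\begin{itemize}
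\item[(1)] For $h\in\cH$ and measurable $G\ge0$,
\begin{equation}\label{CM}
\Ee G(b)=e^{-\|h\|^2/2}\,\Ee\Big[G(h+b)\exp\Big(-\int_0^t\dot h\cdot db\Big)\Big].
\end{equation}
\item[(2)] We have $\Pp(\sup|b|>r)\le2de^{-2r^2/(dt)}$. If $d=1$, the law of $b$ on $[0,t/2]$ has
density at most $\sqrt2$ with respect to Wiener measure.
\item[(3)] Let $d=1$ and $x<0<y$. The first zero of $\ell+b$ has density
$$\frac{|x|}{s\sqrt{2\pi}\,\sigma(s)}\exp\Big(-\frac{\ell(s)^2}{2\sigma(s)^2}\Big),\qquad0<s<t.$$
Given that it equals $s$, the two pieces of the path are independent. The modulus of the first has the
law of the modulus of a three-dimensional Brownian bridge from $(|x|,0,0)$ to $0$. The second is a
one-dimensional Brownian bridge from $0$ to $y$.
\item[(4)] If $w\ge0$ is radial and nonincreasing, then $\Ee w(z+\sigma Z)\le\Ee w(\sigma Z)$ for all
$z\in\R^d$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{A2}
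Let $\pi_r(s)=r(2\pi s^3)^{-1/2}e^{-r^2/(2s)}$ for $r>0$, and $\pi_0=\delta_0$. Then
$\pi_r*\pi_{r'}=\pi_{r+r'}$. For $\lambda=k^2/2>0$,
$$e^{-\lambda t}Q(t,r):=\int_0^te^{-\lambda s}\pi_r(s)\,ds
=e^{-kr}\cN\Big(\frac{kt-r}{\sqrt t}\Big)+e^{kr}\cN\Big(-\frac{kt+r}{\sqrt t}\Big).$$
\end{lemma}

The second term is at most the first, because $e^{z^2/2}\cN(z)$ is increasing. This gives \eqref{PQ}.
The formula also shows that
\begin{equation}\label{half}
\int_0^{r/k}e^{-\lambda s}\pi_r(s)\,ds\ge\frac12e^{-kr}
=\frac12\int_0^\infty e^{-\lambda s}\pi_r(s)\,ds.
\end{equation}
Finally, $0\le(\log\cN)'(z)\le1+\max\{-z,0\}$. So for each $C_0>0$,
\begin{equation}\label{stab}
Q(t',r')\simeq Q(t,r)\qquad\text{if }t,t'\ge1,\quad r\le C_0t,\quad|t-t'|+|r-r'|\le C_0.
\end{equation}

\begin{lemma}\label{A3}
Suppose that \eqref{neg} holds and $\lambda>0$. Then, for each $L>0$,
$p(s,z,z')\simeq e^{\lambda s}$ for all $s\ge1$ and $z,z'\in B_L$.
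\end{lemma}

Indeed, $-\lambda$ is a simple isolated eigenvalue with a positive continuous normalized eigenfunction
$\varphi$; see \cite{RS,S1}. Since $\sup_z\|p(1,z,\cdot)\|_2<\infty$, the spectral theorem gives
$e^{-\lambda s}p(s,z,z')\to\varphi(z)\varphi(z')$ uniformly as $s\to\infty$. For bounded $s$ we have
$p\simeq q$.

\begin{lemma}\label{A4}{\rm(\cite{T})}
Let $d\ge3$, and let $V\le0$ satisfy $|V|\lesssim\br\cdot^{-\alpha}$ with $\alpha>2$. If
$-\frac12\Delta+(1+\varepsilon)V\ge0$ for some $\varepsilon>0$, then
$p(t,x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}$ for all $t,x,y$.
\end{lemma}

\end{document}
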